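\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\K}{\mathcal K_\alpha}
\newcommand{\G}{\mathcal G_\alpha}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Lop}{\mathcal L}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\bf On the Uniform Exact Controllability to the Trajectories\\ of the Viscous Burgers-$\alpha$ System}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the viscous Burgers-$\alpha$ system is globally exactly controllable to all its trajectories, in any time and from any $L^2$ initial state, by means of two scalar controls: a space-independent force and one boundary value. The controls are bounded independently of the filter parameter $\alpha\ge0$, and this uniform statement is false if either control is removed. This answers three questions of Ara\'ujo, Fern\'andez-Cara and Souza, who reached constant states with three controls. We also show that, for each fixed $\alpha>0$, a single boundary control yields small-time global null controllability, a property that the Burgers equation does not have.
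\end{abstract}

\tableofcontents

\section{Introduction}

Throughout the paper, $L$ and $T$ are positive numbers and $\|\cdot\|_q$ is the norm of $L^q(0,L)$. The letters $c$ and $C$, with or without indices, denote positive constants that do not depend on $\alpha$. For $\alpha\ge0$, we are concerned with the viscous Burgers-$\alpha$ system
\begin{equation}\label{sys}
\left\{\begin{array}{lcl}
y_t-y_{xx}+zy_x=p(t)&\mbox{in}&(0,T)\times(0,L),\\
z-\alpha^2z_{xx}=y&\mbox{in}&(0,T)\times(0,L),\\
z(\cdot,0)=y(\cdot,0)=v_l,\quad z(\cdot,L)=y(\cdot,L)=v_r&\mbox{in}&(0,T),\\
y(0,\cdot)=y_0&\mbox{in}&(0,L).
\end{array}\right.
\end{equation}
By \emph{data} we mean a quadruple
\[
(y_0,p,v_l,v_r)\in L^2(0,L)\times L^\infty(0,T)\times H^{3/4}(0,T)\times H^{3/4}(0,T),
\]
and its \emph{size} is the sum of the four norms. The corresponding solution, which exists and is unique by Proposition~\ref{wp}, is called a \emph{trajectory}.

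For $\alpha=0$, \eqref{sys} is the Burgers equation. For $\alpha>0$, the state is transported by a filtered version of itself, as in the Leray-$\alpha$ model of turbulence; see \cite{bhat}. Ara\'ujo, Fern\'andez-Cara and Souza \cite[Theorem~2]{AFS} proved that the three controls $(p,v_l,v_r)$ can drive any $y_0\in L^\infty(0,L)$ to any constant, with bounds independent of $\alpha$. They asked in \cite[Sections 5.2--5.4]{AFS} whether two controls suffice, whether general trajectories can be reached, and whether $y_0$ can be taken in $L^2(0,L)$. Our main result gives a positive answer to the three questions at once.

\begin{thm}\label{thm1}
Let $T,L,M>0$. There exist constants $C_k=C_k(T,L,M)$, $k\ge0$, with the following property. Let $\alpha\ge0$, let $\bar y$ be a trajectory whose data $(\bar y_0,\bar p,\bar v_l,\bar v_r)$ have size at most $M$, and let $\|y_0\|_2\le M$. Then there exist $q,h\in C^\infty([0,T])$, vanishing in $[0,T/4]$ and to infinite order at $T$, such that the solution to \eqref{sys} with data $(y_0,\bar p+q,\bar v_l,\bar v_r+h)$ satisfies
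\[
y(T,\cdot)=\bar y(T,\cdot)\quad\mbox{in }(0,L).
\]
Moreover, $\|q\|_{C^k}+\|h\|_{C^k}\le C_k$ for all $k\ge0$.
\end{thm}

If $\alpha$ stays away from zero, constant states can be reached without the force.

\begin{thm}\label{thm2}
Let $T,L,\alpha_0>0$, $m\in\mathbb R$ and $y_0\in L^2(0,L)$. For every $\alpha\ge\alpha_0$, there exists $h\in C^\infty([0,T])$ such that the solution to \eqref{sys} with data $(y_0,0,m,m+h)$ satisfies $y(T,\cdot)\equiv m$. Each $C^k$ norm of $h$ is bounded independently of $\alpha\ge\alpha_0$.
\end{thm}

For bounds that hold for all $\alpha>0$, however, both kinds of control are needed.

\begin{thm}\label{thm3}
Let $L>0$.
\begin{itemize}
\item[(a)] There exist $T>0$ and $y_0\in C^\infty([0,L])$ such that, if $\alpha_n\to0$, no sequence $(v_l^n,v_r^n)$ bounded in $H^{3/4}(0,T)^2$ drives \eqref{sys}, with $\alpha=\alpha_n$ and $p=0$, to zero at time $T$.
\item[(b)] Let $T>0$ and $y_0=\sin(2\pi x/L)$. If $\alpha_n\to\infty$, no sequence $p^n$ bounded in $L^\infty(0,T)$ drives \eqref{sys}, with $\alpha=\alpha_n$ and $v_l=v_r=0$, to zero at time $T$.
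\end{itemize}
\end{thm}

\begin{remark}
The symmetry $y(t,x)\mapsto-y(t,L-x)$ exchanges the two endpoints. Hence a subset of $\{p,v_l,v_r\}$ gives small-time global controllability to the trajectories, uniformly in $\alpha>0$, if and only if it contains $p$ and a boundary control. The result of \cite{AFS} for a constant target $N$ is recovered by taking $\bar y=Nt/T$ in Theorem~\ref{thm1}.
\end{remark}

Two difficulties arise that are absent from \cite{AFS}.
\begin{itemize}
\item \emph{A nonlocal term in the linearized system.} If $\bar y_x\not\equiv0$, the linearized equation contains the product of $\bar y_x$ and the filtered unknown. This term has a time-dependent kernel and cannot be absorbed by the usual Carleman estimates. We remove its troublesome part by integrating backwards in time, using that $\bar y$ is analytic in $x$. The price is a compact error in the initial state, which is then compensated by approximate controllability.
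\item \emph{A boundary layer whose nature depends on $\alpha$.} At the uncontrolled endpoint, a velocity of size $N$ creates a layer of width $N^{-1}$ if $\alpha=0$, and of width $N^{-1/2}$ if $\alpha>0$. In the second case, the layer has a first moment of order one, and the control must be designed to cancel it.
\end{itemize}

Let us place these results in the literature. For the Burgers equation, Chapouly \cite{Chapouly} obtained global controllability to the trajectories with three controls, by Coron's return method \cite{Coron}. Marbach \cite{Marbach} obtained global null controllability with two; see also \cite{Robin}. Guerrero and Imanuvilov \cite{GI} showed that the two boundary controls alone do not suffice, and Theorem~\ref{thm3}(a) is a consequence of their obstruction. For $\alpha>0$, uniform local null controllability is proved in \cite{Araruna}, together with a global result for $\alpha$ large in terms of $y_0$ and $T$. Heat equations with nonlocal terms are controlled in \cite{FLZ,Olive} for time-independent kernels with analyticity properties, and in \cite{BH} for kernels that decay fast in time. These results do not cover the linearization of \eqref{sys}.

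Several ideas used below come from earlier work. Letting the boundary layer dissipate, and estimating it through the Cole--Hopf transform, is due to Marbach \cite{Marbach}. Cancelling its moments beforehand is the well-prepared dissipation method of Coron, Marbach and Sueur \cite{CMS}. Combining a continuous family of approximate controls with a topological argument goes back to Agrachev and Sarychev \cite{AS} and Shirikyan \cite{Shirikyan}.

Section~\ref{s2} collects estimates for the filter and for the trajectories. Theorem~\ref{thm1} is proved in Section~\ref{s3}, and Theorems~\ref{thm2} and~\ref{thm3} in Section~\ref{s4}. Section~\ref{s5} lists what remains open.

\section{Preliminaries}\label{s2}

\subsection{Notations and auxiliary results}

We set $d(x)=\min\{x,L-x\}$, $\|f\|_*=\int_0^Lx|f|\,dx$ and
\[
X(a,b)=L^2(a,b;H^2(0,L))\cap H^1(a,b;L^2(0,L))\subset C([a,b];H^1(0,L)).
\]
The Dirichlet heat semigroup in $(0,L)$ is denoted by $e^{t\Delta}$, and its kernel by $\Gamma(t,x,\xi)$.

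For $f\in C([0,L])$, let $\K f$ be the solution to $z-\alpha^2z''=f$ that equals $f$ at both endpoints. In particular, $\mathcal K_0f=f$. For $\alpha>0$,
\[
\K f=f(0)\sigma_l+f(L)\sigma_r+\G f,\qquad \sigma_r(x)=\sigma_l(L-x)=\frac{\sinh(x/\alpha)}{\sinh(L/\alpha)},
\]
where $\G$ is the Dirichlet Green operator of $1-\alpha^2\partial_x^2$. Its kernel is nonnegative and dominated by that of $(-\alpha^2\partial_x^2)^{-1}$. Together with the maximum principle, this gives
\begin{equation}\label{K1}
\K1=1,\qquad\|\K f\|_\infty\le\|f\|_\infty,\qquad\|\G f\|_\infty\le\alpha^{-2}\int_0^Ld(x)|f|\,dx.
\end{equation}
If $f\in H^1$ and $z=\K f$, then $\|z-f\|_2^2+\alpha^2\|z'\|_2^2=\alpha^2\int z'f'$. Therefore,
\begin{equation}\label{K2}
\|(\K f)'\|_2\le\|f'\|_2,\qquad\|\K f-f\|_\infty\le\sqrt\alpha\,\|f'\|_2 .
\end{equation}
We will also use that, for any $a,b\in[0,L]$, the equation $z-\alpha^2z''=f$ has the solution
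\[
V_{a,b}f(x)=\frac1{2\alpha}\int_a^xe^{-(x-\xi)/\alpha}f(\xi)\,d\xi+\frac1{2\alpha}\int_x^be^{-(\xi-x)/\alpha}f(\xi)\,d\xi .
\]
Given $\kappa\in(0,1]$ and $\eta\ge0$, consider the (possibly empty) rhombus
\[
\Omega(\eta)=\{x+i\xi:\ 0<x<L,\ |\xi|<\kappa(d(x)-\eta)\}.
\]

\begin{lem}\label{hol}
Let $f\in C([0,L])$ extend holomorphically from $(\eta,L-\eta)$ to $\Omega(\eta)$, with $|f|\le1$ in $[0,L]\cup\Omega(\eta)$. Then $\K f$ has the same properties, with the bound $9$ instead of $1$. Moreover, $|\sigma_l|,|\sigma_r|\le\sqrt2$ in $\Omega(0)$.
\end{lem}

\begin{proof}
Let $\alpha>0$, $a=\eta$ and $b=L-\eta$. Integrating along segments, whose slopes are at most $1$ in absolute value, we extend $V_{a,b}f$ to $\Omega(\eta)$ with the bound $\sqrt2$. In $(a,b)$, the difference $\K f-V_{a,b}f$ is a combination of $\sinh((x-a)/\alpha)/\sinh((b-a)/\alpha)$ and its mirror image, with coefficients bounded by $1+\sqrt2$. We conclude by noting that $|\sinh(u+iv)|^2=\sinh^2u+\sin^2v\le2\sinh^2u$ for $|v|\le u$.
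\end{proof}

\begin{lem}\label{wei}
Let $\alpha>0$, $r\in(0,1]$ and $\psi(x)=x(L-x)/r$. Set $V=V_{a,L-a}$, with $a=\max\{0,(L-r/\alpha)/2\}$. Then $\|e^\psi Vf\|_\infty\le Cr^{-1}\|e^\psi f\|_\infty$, where $C$ depends only on $L$.
\end{lem}

\begin{proof}
Assume that $|f|\le e^{-\psi}$. The function $\varphi(\xi)=\xi/\alpha-\psi(\xi)$ is convex and attains its minimum in $[0,L]$ at $a$. The first term of $e^{\psi(x)}Vf(x)$ is bounded by $(2\alpha)^{-1}|\int_a^xe^{\varphi(\xi)-\varphi(x)}d\xi|$, and the integrand is at most $1$. If $1/\alpha\le2L/r$, this gives the bound $L^2/r$. Otherwise, $a=0$ and $\varphi'\ge1/(2\alpha)$, which gives the bound $1$. The second term is symmetric.
\end{proof}

\begin{lem}\label{diss}
There exist $c_*>0$ and $C_*\ge1$, depending only on $L$, with the following property. Let $\theta\le1$ and $|z|\le A$, with $A\sqrt\theta\le c_*$. Let $B$ solve $B_t-B_{xx}+zB_x=0$ with zero Dirichlet data and $B(0)=B_0\in L^2(0,L)$. Then, for $0<t\le\theta$,
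\[
\|B(t)\|_*+t\|B(t)\|_\infty\le C_*\|B_0\|_*,\qquad\|B(t)-e^{t\Delta}B_0\|_*\le C_*A\sqrt t\,\|B_0\|_* .
\]
\end{lem}

\begin{proof}
By the method of images, $|\Gamma|+\sqrt t|\Gamma_x|\le C\min\{1,\xi/\sqrt t\}\,t^{-1/2}e^{-c|x-\xi|^2/t}$ for $t\le1$. Hence
\[
\|e^{t\Delta}f\|+\sqrt t\,\|\partial_xe^{t\Delta}f\|\le C\|f\|
\]
for each of the norms $\|\cdot\|_1$ and $\|\cdot\|_*$. If $c_*$ is small, Duhamel's formula gives the same estimates for $B$, and then the bound for $B-e^{t\Delta}B_0$. Finally, since $B(t,L)=0$,
\[
\|B(t)\|_\infty\le\|B_x(t)\|_1\le Ct^{-1/2}\|B(t/2)\|_1\le Ct^{-1/2}\|B_x(t/2)\|_*\le Ct^{-1}\|B_0\|_*.\qedhere
\]
\end{proof}

\subsection{Well-posedness}

Data are called \emph{compatible} if $y_0\in H^1(0,L)$, $y_0(0)=v_l(0)$ and $y_0(L)=v_r(0)$. Compatible data are measured with the $H^1$ norm of $y_0$.

\begin{prop}\label{wp}
Let $\alpha\ge0$. For data of size at most $M$, \eqref{sys} has a unique solution $y$ in $C([0,T];L^2)\cap L^2(0,T;H^1)$. Its norm in this space is at most $C(M)$, and $\|y\|_{X(t_1,T)}\le C(M,t_1)$ for all $t_1>0$.

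On bounded sets of compatible data, the solution is bounded in $X(0,T)$, depends in a Lipschitz way on the data, and differs from the solution for $\alpha=0$ by at most $C\sqrt\alpha$ in $X(0,T)$.
\end{prop}

\begin{proof}
For compatible data, existence and the bound in $X(0,T)$ are given by \cite[Proposition~3]{AFS}. The proof combines the maximum principle, $L^2$ maximal regularity and Schauder's Theorem, and it applies also to $\alpha=0$.

The difference $u=y-\tilde y$ of two solutions satisfies
\begin{equation}\label{diff}
u_t-u_{xx}=p-\tilde p-zu_x-\tilde y_x\K u .
\end{equation}
The last two terms are bounded in $L^2(0,L)$ by $C\|u\|_{H^1}$, so the Lipschitz estimate follows from maximal regularity and Gronwall's Lemma. If $\tilde y$ solves the problem with $\alpha=0$, there is the additional source $\tilde y_x(\tilde y-\K\tilde y)$, which is $O(\sqrt\alpha)$ by \eqref{K2}.

To treat $L^2$ data, take $e\in X(0,T)$ with traces $v_l,v_r$ and norm at most $CM$. For a solution $y\in X(0,T)$, the function $w=y-e$ satisfies $\|z\|_\infty\le\|w\|_2^{1/2}\|w_x\|_2^{1/2}+C$. Consequently,
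\[
\frac d{dt}\|w\|_2^2+\|w_x\|_2^2\le C\big(1+\|p-e_t+e_{xx}\|_2^2+\|w\|_2^6\big).
\]
This bounds $y$ in $L^\infty(L^2)\cap L^2(H^1)$ up to a time $t_*(M)>0$. Thus $\|y(t)\|_{H^1}\le C(M,t_1)$ at some $t<\min\{t_*,t_1\}$, and the estimate for compatible data applies from there on. For two solutions with the same $(p,v_l,v_r)$, \eqref{diff} gives
\[
\frac d{dt}\|u\|_2^2+\|u_x\|_2^2\le C\big(\|z\|_\infty^2+\|\tilde y_x\|_2^2\big)\|u\|_2^2 .
\]
This yields uniqueness and, by approximation of $y_0$, existence.
\end{proof}

\subsection{Analyticity of the trajectories}

\begin{prop}\label{ana}
Let $\bar y$ be a trajectory with data of size at most $M$, and let $\bar z=\K\bar y$. There exist $\kappa\in(0,1]$ and $C$, depending only on $T,L,M$, such that $\bar z(t,\cdot)$ and $\bar y_x(t,\cdot)$ extend holomorphically to $\Omega(0)$ for $t\in[T/2,T]$, with
\[
|\bar z(t,x+i\xi)|\le C,\qquad|\bar y_x(t,x+i\xi)|\le C\,d(x)^{-1/2}.
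\]
\end{prop}

\begin{proof}
For $t>T/4$, set $D(t,x)=\min\{d(x),\sqrt{t-T/4}\}$. Let $Q_R=(t-R^2,t]\times(x-R,x+R)$, with $R\le D(t,x)/2$. We use two local estimates.

First, $\bar z$ is bounded, so the interior $W^{2,1}_q$ estimates \cite[Ch.~IV]{LSU} give
\begin{equation}\label{loc1}
|v_x(t,x)|\le C\big(R^{-1}\sup\nolimits_{Q_R}|v|+R\sup\nolimits_{Q_R}|g|\big)\quad\mbox{if }v_t-v_{xx}+\bar zv_x=g\mbox{ in }Q_R .
\end{equation}
They also show inductively that all the $x$-derivatives below exist and are continuous. Second, if $w-\alpha^2w''=f$ in $(x-R,x+R)$, then
\begin{equation}\label{loc2}
|w'(x)|\le\sup|f'|+R^{-1}\operatorname{osc}w .
\end{equation}
Indeed, on each side of $x$ there is a point where $|w'|\le R^{-1}\operatorname{osc}w$, and the maximum principle applies to $w'$ between these points.

For $n\ge1$, set $m_n=\sup D^{n-1/2}(|\partial_x^n\bar y|+|\partial_x^n\bar z|)/n!$. The bound in $X(T/4,T)$ and \eqref{K2} show that the oscillation of $\bar y$ in $Q_R$, and that of $\bar z(t,\cdot)$ in $(x-R,x+R)$, are at most $C\sqrt R$. Taking $R=D/2$, $v=\bar y-\bar y(t,x)$ and $w=\bar z$, we find that $m_1\le C$.

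Now take $R=D/(n+1)$. In $Q_R$, the function $D$ is at least $\frac n{n+1}D(t,x)$. The function $v=\partial_x^n\bar y$ satisfies the equation in \eqref{loc1} with
\[
g=-\sum_{j=1}^n\binom nj\partial_x^j\bar z\,\partial_x^{n+1-j}\bar y,\qquad\sup_{Q_R}|g|\le C\,n\,(n+1)!\,D^{-n}\max_{1\le j\le n}m_jm_{n+1-j}.
\]
Applying \eqref{loc1}, and then \eqref{loc2} with $w=\partial_x^n\bar z$, we get
\[
m_{n+1}\le C_0\big(m_n+\max_{1\le j\le n}m_jm_{n+1-j}\big).
\]
By induction, $m_n\le m_1(C_0(1+m_1))^{n-1}$. Since $D\ge c\,d(x)$ for $t\ge T/2$, it remains to sum the Taylor series at each point $x$.
\end{proof}

\section{Global controllability with two scalar controls}\label{s3}

\subsection{Uniform approximate controllability}

We need approximate controls that depend continuously on the target and that work for all bounded data.

\begin{prop}\label{app}
Let $t_0\in(T/2,T)$ and $M>0$. There exists $M'$ such that, for every $\eps>0$, there are constants $C_k$ with the following property. For each $\alpha\ge0$, there exist $q\in C_c^\infty(T/4,t_0)$ and an affine mapping $f\mapsto h_f$ from $H^1(0,L)$ into $C_c^\infty(T/4,t_0)$, continuous for every $C^k$ norm, such that, whenever $\|f\|_{H^1}\le M$:
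\begin{itemize}
\item $\|q\|_{C^k}+\|h_f\|_{C^k}\le C_k$ for all $k$;
\item for all data $(y_0,p,v_l,v_r)$ of size at most $M$, the solution with data $(y_0,p+q,v_l,v_r+h_f)$ satisfies
\begin{equation}\label{appr}
\|y(t_0)-v_r(t_0)-f\|_2\le\eps,\qquad\|y(t_0)\|_\infty\le M'.
\end{equation}
\end{itemize}
\end{prop}

\begin{proof}
The controls will be supported in $(t_0-\theta,t_0)$, with $\theta\le\min\{1,T/4\}$. We shift time so that this interval becomes $(0,\theta)$. By Proposition~\ref{wp}, there exists $M_0=M_0(M)$ that bounds $\|y(0)\|_{H^1}$, the $C^{1/4}$ norms of $v_l$ and $v_r$, and the suprema of $|y(0)|$, $|p|$ and $|f|$.

For small $\nu>0$, let $\tilde f\in C_c^\infty(\nu,L-\nu)$ be the mollification of $f1_{(2\nu,L-2\nu)}$ at scale $\nu/2$. Then $|\tilde f|\le M_0$ and $\|\tilde f-f\|_2\le C\sqrt\nu$.

\medskip\noindent{\bf Step 1: Transport of the target.}
Let $\beta$ be a smooth function with $x/L\le\beta(x)\le1$, and set
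\[
\ell(x)=\int_x^L\frac{d\xi}{\beta(\xi)},\qquad\Lambda=\ell(\nu/2).
\]
Let $\lambda\in C_c^\infty(0,\theta)$ and $t_1\ge0$ be such that $\lambda\le0$ in $(t_1,\theta)$ and $\int_{t_1}^\theta\lambda=-\Lambda$. Define $\varphi_1\in C_c^\infty(0,\ell(\nu))$ by $\varphi_1\circ\ell=\tilde f$. Take a smooth $\varphi_2\ge0$, equal to $0$ in $[0,\ell(\nu)]$ and to $1$ in $[\Lambda,\infty)$. The functions
\[
Z_i(t,x)=\varphi_i\Big(\ell(x)+\int_t^\theta|\lambda|\Big),\qquad t\ge t_1,\quad x\ge\nu/2,
\]
solve $Z_t+\lambda\beta Z_x=0$, and their $x$-derivatives are bounded independently of $\lambda$. We have $(Z_1,Z_2)=(0,1)$ for $t=t_1$ and for $x=\nu/2$, while $(Z_1,Z_2)=(\tilde f,0)$ for $t=\theta$ and $x\ge\nu$. Let $g=Z_1(\cdot,L)\in C_c^\infty(t_1,\theta)$, extended by zero. Our controls are
\[
q=\lambda',\qquad h_f=\lambda+g .
\]

Suppose that $W_t-W_{xx}+zW_x=p$ in $(t_1,\theta)\times(\nu/2,L)$, that $W(\cdot,L)=v_r+g$, and that $|W|\le A'$ and $|z-\lambda\beta|\le A'$ in this rectangle. For a large constant $C'=C'(M,\nu,\beta,A')$, the maximum principle gives
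\[
|W-v_r(\theta)-Z_1|\le(A'+M_0)Z_2+M_0\theta^{1/4}+C'(t-t_1).
\]
Hence
\begin{equation}\label{tr}
|W(\theta,x)-v_r(\theta)-\tilde f(x)|\le M_0\theta^{1/4}+C'\theta\quad\mbox{for }x\ge\nu .
\end{equation}
If, in addition, $|W(\theta)|\le4M_0+1$ in $(0,L)$, then
\begin{equation}\label{tr2}
\|W(\theta)-v_r(\theta)-f\|_2\le C(M)\sqrt\nu+\sqrt L\,(M_0\theta^{1/4}+C'\theta).
\end{equation}
We fix $\nu$ so that the first term is at most $\eps/4$. In each case below, $A'$ will not depend on $\theta$. We will choose $\theta$ so that the second term is also at most $\eps/4$, and only then a large parameter $N$.

\medskip\noindent{\bf Step 2: The case $\alpha=0$.}
Take $\beta\equiv1$, $t_1=0$ and $t_2=\Lambda/N+N^{-2}$. Choose $\lambda\in C_c^\infty(0,t_2)$ with $-N\le\lambda\le0$ and $\int\lambda=-\Lambda$, so that $\int_0^{t_2}(N+\lambda)=1/N$. The function $W=y-\lambda$ satisfies
\begin{equation}\label{Wb}
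W_t-W_{xx}+(\lambda+W)W_x=p,\qquad W(\cdot,0)=v_l-\lambda,\qquad W(\cdot,L)=v_r+g .
\end{equation}
By the maximum principle, $W\ge-3M_0$.

For an upper bound, set $A(t)=3M_0+\int_0^tp\in[2M_0,4M_0]$. If $\vartheta>0$ solves
\[
\vartheta_t-\vartheta_{xx}+(\lambda+A)\vartheta_x=0,
\]
then $\overline W=A-2\vartheta_x/\vartheta$ solves the equation in \eqref{Wb}. For $t\le t_2$, we take
\[
\vartheta=1+D(t)e^{-Nx},\qquad D'=N(N+\lambda+A)D,\qquad D(0)=1 .
\]
Then $1\le D\le C$ and $\overline W(t,0)\ge A+N$. For $t\ge t_2$, we continue $\vartheta$ as the solution with homogeneous Neumann conditions. Thus $\vartheta\ge1$, and $\omega=-\vartheta_x\ge0$ solves the same equation with zero Dirichlet data. In both stages, $W\le\overline W$ on the parabolic boundary. The difference $e=W-\overline W$ solves
\[
e_t-e_{xx}+(\lambda+\overline W)e_x+W_xe=0,\qquad\mbox{with }W_x\in L^1(L^\infty),
\]
so $W\le\overline W\le4M_0+2\omega$.

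For $t\le t_2$, we have $\omega\le CNe^{-Nx}$, whence $\|\omega(t_2)\|_*\le C/N$. For $t>t_2$ and $\theta$ small, Lemma~\ref{diss} and the maximum principle give, respectively,
\[
\omega\le\frac C{N(t-t_2)},\qquad\omega\le CN\exp\big(-kx+(k^2+4M_0k)(t-t_2)\big),\quad k=N^{1/4}.
\]
We use the first bound for $t-t_2\ge N^{-1/2}$ and the second one otherwise. For large $N$, it follows that $|W|\le4M_0+1$ in $[0,\theta]\times[\nu/2,L]$ and in $\{\theta\}\times[0,L]$. Since $z-\lambda=W$, Step~1 applies with $A'=4M_0+1$. We obtain \eqref{appr} with $\eps/2$ and $4M_0+1$ on the right-hand sides.

\medskip\noindent{\bf Step 3: The case of small $\alpha$.}
Keep the controls of Step~2, and compare $y$ with the solution for $\alpha=0$ that starts from the same state $y(0)$. By Proposition~\ref{wp}, there exists $\alpha_0>0$ such that \eqref{appr} holds for all $\alpha\le\alpha_0$, with $M'=4M_0+2$.

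\medskip\noindent{\bf Step 4: The case $\alpha\ge\alpha_0$.}
Constants may now depend on $\alpha_0$ and $\nu$. Take $\beta=1-\sigma_l$. These functions are concave, bounded in every $C^k([0,L])$, and satisfy $x/L\le\beta\le\min\{1,Cx\}$. Thus the construction of Step~1 is uniform in $\alpha\ge\alpha_0$. Fix $\mu\in C_c^\infty(0,1)$ with
\[
\mu\le0\mbox{ in }(1/2,1),\qquad\int_{1/2}^1\mu=-1,\qquad\int_0^1\mu=0,
\]
and set $\lambda(t)=\Lambda N\mu(Nt)$ and $t_1=1/(2N)$. Write $y=\lambda+W+B$, where
\[
B_t-B_{xx}+zB_x=0,\qquad B(\cdot,0)=-\lambda,\qquad B(\cdot,L)=0,\qquad B(0)=0 .
\]
Then $W_t-W_{xx}+zW_x=p$, with boundary values $v_l$ and $v_r+g$, so $|W|\le3M_0$. By \eqref{K1},
\begin{equation}\label{zeta}
z=\lambda\beta+\zeta,\qquad\zeta=\K W+\G B,\qquad\|\zeta(t)\|_\infty\le3M_0+\alpha_0^{-2}\|B(t)\|_* .
\end{equation}

\begin{claim}\label{c1}
There exist $A'\ge3M_0$ and $\theta_0>0$ such that, if $\theta\le\theta_0$ and $N$ is large, then $|\zeta|\le A'$ in $[0,\theta]\times[0,L]$.
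\end{claim}

As long as $t\le1/N$ and $|\zeta|\le\sqrt N$, we have $|z|\le C_1Nx+\sqrt N$. Then $\exp(2Nt-e^{-C_1Nt}\sqrt Nx)$ is a supersolution to the equation for $B$. Therefore,
\begin{equation}\label{layer}
|B(t,x)|\le CNe^{-c\sqrt Nx},\qquad\|B(t)\|_*\le C_2 .
\end{equation}
By \eqref{zeta} and continuity in time, \eqref{layer} holds in all of $[0,1/N]$ for large $N$. Set $A'=3M_0+\alpha_0^{-2}C_*C_2+1$ and $\theta_0=(c_*/A')^2$. For $t\ge1/N$, we have $z=\zeta$, and Lemma~\ref{diss} gives $\|B(t)\|_*\le C_*C_2$ as long as $|\zeta|\le A'$. A second continuity argument proves the claim.

\begin{claim}\label{c2}
For fixed $\theta\le\theta_0$, $\|B(\theta)\|_\infty\to0$ as $N\to\infty$, uniformly with respect to $\alpha\ge\alpha_0$, $f$ and the data.
\end{claim}

We argue along an arbitrary sequence $N\to\infty$, allowing $\alpha$, $f$ and the data to vary. After extraction, $\Lambda\to\Lambda_\infty$ and $\Lambda\beta'(0)\to\gamma>0$. The function $b_N(s,\xi)=N^{-1}B(s/N,\xi/\sqrt N)$ is bounded by $Ce^{-c\xi}$ for $s\le1$, and it solves
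\[
b_s-b_{\xi\xi}+\Big(\Lambda\mu(s)\sqrt N\beta(\xi/\sqrt N)+O(N^{-1/2})\Big)b_\xi=0 .
\]
By local parabolic estimates up to the boundary, a subsequence converges locally uniformly in $[0,1]\times[0,\infty)$ to a solution of
\[
b_s-b_{\xi\xi}+\gamma\mu\,\xi b_\xi=0,\qquad b(s,0)=-\Lambda_\infty\mu(s),\qquad b(0,\cdot)=0 .
\]
The moment $I(s)=\int_0^\infty\xi b\,d\xi$ satisfies $I'=\mu(2\gamma I-\Lambda_\infty)$ and $I(0)=0$. Hence $2\gamma I(s)=\Lambda_\infty(1-\exp(2\gamma\int_0^s\mu))$, and $I(1)=0$. Setting $B_N=B(1/N,\cdot)$, we deduce that
\[
\int_0^LxB_N\,dx\to0,\qquad\int_0^Lx^2|B_N|\,dx\le CN^{-1/2}.
\]
For fixed $t'\in(0,\theta/2)$, we have $\Gamma(t',x,\xi)=\xi\,\Gamma_\xi(t',x,0)+O(\xi^2)$. Thus $e^{t'\Delta}B_N\to0$ uniformly. By Lemma~\ref{diss}, $\limsup\|B(1/N+t')\|_*\le C\sqrt{t'}$, and then $\limsup\|B(\theta)\|_\infty\le C\sqrt{t'}/\theta$. Since $t'$ is arbitrary, the claim follows.

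\smallskip
By Claim~\ref{c1}, \eqref{tr2} applies to $W$. Since $y(\theta)=W(\theta)+B(\theta)$, Claim~\ref{c2} gives \eqref{appr} for some $\theta$ and $N$ independent of $\alpha\ge\alpha_0$. The $C^k$ bounds and the affine dependence on $f$ are clear from the construction.
\end{proof}

\subsection{Uniform local controllability up to a compact error}

In this section, $\bar y$ is as in Theorem~\ref{thm1}, and constants depend only on $T,L,M$ unless otherwise stated.

\begin{prop}\label{local}
There exist $t_0\in(T/2,T)$ and $\delta>0$ with the following property. Let
\[
\mathcal D=\{a\in C([0,L]):\ a(0)=a(L)=0,\ \|a\|_2(1+\|a\|_\infty)\le\delta\}.
\]
There is a mapping $a\mapsto(b_a,q_a,h_a)$ from $\mathcal D$ into $H^1(0,L)\times C^\infty([0,T])^2$ such that:
\begin{itemize}
\item for each $k$, it is continuous from the uniform norm into $H^1\times C^k\times C^k$, and bounded there by a constant $C_k$;
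\item $q_a$ and $h_a$ vanish in $[0,T/2]$ and to infinite order at $T$, $b_a(0)=0$ and $b_a(L)=h_a(t_0)$;
\item if $a\in\mathcal D\cap H^1_0(0,L)$, the solution in $(t_0,T)$ with data $(\bar y(t_0)+b_a+a,\ \bar p+q_a,\ \bar v_l,\ \bar v_r+h_a)$ satisfies $y(T)=\bar y(T)$.
\end{itemize}
\end{prop}

The main point is to solve the linearized equation near $t=T$, with fast decay at $T$ and no initial condition. Let $\tau\le T/4$ be small, let $Q=(T-\tau,T)\times(0,L)$, and set
\[
r=T-t,\qquad\Phi=\frac1{3r^3},\qquad\rho=\exp\Big(\Phi+\frac{x(L-x)}r\Big),\qquad\|F\|_\Y=\|r^2\rho F\|_{L^2(Q)}.
\]
We denote by $\Y$ the corresponding Hilbert space and write $X=X(T-\tau,T)$. Constants denoted by $C_\tau$ or $C_{k,\tau}$ may depend on $\tau$; the others do not.

\begin{lem}\label{heat}
For small $\tau$, there is a linear mapping $F\mapsto U$, defined in $\Y$, such that $U_t-U_{xx}=F$ in $Q$ and
\begin{gather}
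\|r^2\rho U_x\|_{L^2(Q)}+\|r\rho U\|_{L^2(L^\infty)}\le C\sqrt\tau\,\|F\|_\Y,\label{h1}\\
\|e^{3\Phi/4}U\|_X+\sup_te^{\Phi/5}\big(|\partial_t^kU(t,0)|+|\partial_t^kU(t,L)|\big)\le C_{k,\tau}\|F\|_\Y\quad\forall k\ge0.\label{h2}
\end{gather}
\end{lem}

\begin{proof}
Let $Q'=(T-2\tau,T)\times(-L,2L)$. We first prove the Carleman inequality
\begin{equation}\label{carl}
\|r^{-5/2}\rho^{-1}\phi\|_{L^2(Q')}\le\|\rho^{-1}(\phi_t+\phi_{xx})\|_{L^2(Q')}\qquad\forall\phi\in C_c^\infty(Q'),
\end{equation}
by the usual commutator computation. Use $r$ as the time variable, and set $\varphi=-\log\rho$, $v=e^\varphi\phi$ and $w=\varphi_r+\varphi_x^2$. Then $e^\varphi(\phi_r-\phi_{xx})=Sv+Av$, with
\[
Sv=-v_{xx}-wv,\qquad Av=v_r+2\varphi_xv_x+\varphi_{xx}v .
\]
Here $\varphi_{xx}=2/r$, $w=r^{-4}+O(r^{-2})$ and $w_r+2\varphi_xw_x=-4r^{-5}+O(r^{-3})$. Integrating by parts, we find
\[
2(Sv,Av)=\iint8r^{-1}v_x^2+\iint(w_r+2\varphi_xw_x)v^2=8(Sv,r^{-1}v)+\iint\big(4r^{-5}+O(r^{-3})\big)v^2 .
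\]
Since $\|Sv\|^2+8(Sv,r^{-1}v)\ge-16\|r^{-1}v\|^2$, we get \eqref{carl} for small $\tau$.

Extend $F$ to $Q'$ by odd reflection across $x=0$ and $x=L$, and by zero for $t<T-\tau$. The weight $\rho$ is smaller at the reflected points, so $\|r^2\rho F\|_{L^2(Q')}\le\sqrt3\|F\|_\Y$. By \eqref{carl} and the Riesz Theorem, there is a solution to $U_t-U_{xx}=F$ in $Q'$, depending linearly on $F$, with
\[
\|\rho U\|_{L^2(Q')}\le\|r^{5/2}\rho F\|_{L^2(Q')}\le C\sqrt\tau\,\|F\|_\Y .
\]
Let $\chi$ be a cut-off function equal to $1$ in $Q$ and to $0$ near the parabolic boundary of $Q'$, with $|\chi_t|\le C/\tau$ and $|\chi_x|\le C$. The weight $\omega=\chi r^2\rho$ satisfies $\omega_x^2+|\omega\omega_t|\le C\rho^2$. Multiplying the equation by $\omega^2U$, we obtain
\[
\|\omega U_x\|_{L^2(Q')}\le C\big(\|\rho U\|_{L^2(Q')}+\|r^4\rho F\|_{L^2(Q')}\big).
\]
Together with $\|\rho U\|_\infty^2\le C\|\rho U\|_2(r^{-1}\|\rho U\|_2+\|\rho U_x\|_2)$, this proves \eqref{h1}.

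In $Q'$, any negative power of $r$ times $e^{3\Phi/4}$ is dominated by $\rho$. Hence the bound in $X$ follows from interior regularity applied to $e^{3\Phi/4}U$. Finally, $U(t,x)+U(t,-x)$ solves the homogeneous heat equation for $|x|<L$. Interior estimates in cylinders of height $r/2$ give
\[
|\partial_t^kU(t,0)|\le C_{k,\tau}\,r^{-k-3/4}e^{-2\Phi/9}\|F\|_\Y .
\]
The same argument applies at $x=L$.
\end{proof}

Let us introduce the operator
\[
\Lop U=U_t-U_{xx}+\bar zU_x+\bar y_x\big(\K U-U(\cdot,0)\big).
\]
Its last term produces sources that are not in $\Y$, because they do not decay fast enough in the interior of $(0,L)$. The next lemma removes them. When $\alpha=0$, we put $\sigma_l=\sigma_r=0$.

\begin{lem}\label{borel}
Let $\tau$ be small and let $G=\bar y_x\,(a_0(t)+a_1(t)\sigma_l+a_2(t)\sigma_r)$. Set $\hat a=|a_0|+|a_1|+|a_2|$ and assume that $r^2e^\Phi\hat a\in L^2(T-\tau,T)$. There exists $W$, depending linearly on $(a_0,a_1,a_2)$ and vanishing at $x=0$ and $x=L$, such that
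\[
\|\Lop W-G\|_\Y\le C\|r^2e^\Phi\hat a\|_{L^2},\qquad\|e^{3\Phi/4}W\|_X\le C_\tau\|r^2e^\Phi\hat a\|_{L^2}.
\]
\end{lem}

\begin{proof}
Let $\eta(t)=Br^2$, where $B\ge1$ will be fixed below, and let $\tau$ be so small that $\eta\le1$. With $\kappa$ as in Proposition~\ref{ana}, set $\Omega_n(t)=\Omega((3n+1)\eta(t))$. These sets increase with $t$ and decrease with $n$. Take a smooth $\chi:\mathbb R\to[0,1]$, equal to $0$ in $(-\infty,2]$ and to $1$ in $[3,\infty)$, and set
\[
\chi_n(t,x)=\chi\big(x/\eta-3n\big)\,\chi\big((L-x)/\eta-3n\big).
\]
Thus $\chi_n=1$ on the real points of $\Omega_{n+1}(t)$. Moreover, a disc of radius $\kappa\eta/2$ centered in $\operatorname{supp}\chi_n(t,\cdot)\cup\Omega_{n+1}(t)$ is contained in $\Omega_n(t)$. We define
\[
G_0=G,\qquad W_n(t)=-\int_t^T\chi_nG_n\,dt',\qquad G_{n+1}=W_{n,xx}-\bar zW_{n,x}-\bar y_x\K W_n .
\]
Since $W_n$ vanishes at both endpoints, we have
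\begin{equation}\label{tele}
\Lop W_n=\chi_nG_n-G_{n+1}.
\end{equation}

We claim that $G_n(t,\cdot)$ is holomorphic in $\Omega_n(t)$ and
\begin{equation}\label{ind}
\sup_{\Omega_n(t)}|G_n(t)|\le g_n(t),\qquad\|(1-\chi_n)G_n(t)\|_2\le C\sqrt{(n+1)\eta}\;g_n(t),
\end{equation}
where
\[
g_0=C\eta^{-1/2}\hat a,\qquad g_{n+1}(t)=C_1\int_t^T\eta^{-2}g_n\,dt',
\]
and $C,C_1$ do not depend on $n$, $B$ or $\tau$.

For $n=0$, this follows from Proposition~\ref{ana}, Lemma~\ref{hol} and the bound $\|\bar y_x(t)\|_2\le C$. Assume it for some $n$. Since $\Omega_{n+1}(t)\subset\Omega_{n+1}(t')$ for $t'\ge t$, the function $W_n(t)$ is holomorphic in $\Omega_{n+1}(t)$. By Cauchy's estimates and the monotonicity of $\eta$,
\begin{equation}\label{cau}
|\partial_x^jW_n(t)|\le C\int_t^T\eta^{-j}g_n\,dt'\le C\eta(t)^{2-j}\int_t^T\eta^{-2}g_n\,dt'\quad\mbox{in }[0,L]\cup\Omega_{n+1}(t)
\end{equation}
for $j=0,1,2$. By Lemma~\ref{hol}, $\K W_n(t)$ is also holomorphic in $\Omega_{n+1}(t)$ and obeys \eqref{cau} with $j=0$. If $C_1$ is large enough, Proposition~\ref{ana} then gives
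\[
|G_{n+1}|\le g_{n+1}\ \mbox{ in }\Omega_{n+1}(t),\qquad|G_{n+1}|\le g_{n+1}(1+\eta^2|\bar y_x|)\ \mbox{ in }(0,L).
\]
The support of $1-\chi_{n+1}$ has length at most $6(n+2)\eta$, so \eqref{ind} holds for $n+1$.

Next, set $[g]=\|r^3e^\Phi g\|_{L^2(T-\tau,T)}$. For $g\ge0$ and $H(t)=\int_t^Tr^{-4}g\,dt'$, we have the Hardy inequality $[H]\le2[g]$. Indeed, $w=r^{10}e^{2\Phi}$ satisfies $w'\ge r^6e^{2\Phi}$ for small $\tau$. Hence, if $g$ vanishes near $T$,
\[
[H]^2\le\int w'H^2\le2\int wH\,r^{-4}g\le2[H][g],
\]
and the general case follows by monotone convergence. Consequently, $[g_{n+1}]\le2C_1B^{-2}[g_n]$. We fix $B$ with $B^2\ge8C_1$, so that
\[
[g_n]\le C4^{-n}\|r^2e^\Phi\hat a\|_{L^2}.
\]

On the support of $1-\chi_n$, we have $x(L-x)/r\le3(n+1)LBr\le(n+1)\log2$ if $\tau$ is small. Therefore, \eqref{ind} gives
\[
\|(1-\chi_n)G_n\|_\Y\le C2^n\sqrt{n+1}\,[g_n].
\]
From \eqref{cau} and $|W_{n,t}|\le g_n$, we also get $\|e^{3\Phi/4}W_n\|_X\le C_\tau([g_n]+[g_{n+1}])$. Thus $W=\sum_nW_n$ converges, and \eqref{tele} gives $\Lop W-G=-\sum_n(1-\chi_n)G_n$. Both estimates follow.
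\end{proof}

\begin{lem}\label{inv}
There exist $\tau>0$ and a linear mapping $F\mapsto\mathcal RF$, defined in $\Y$, such that $\Lop\mathcal RF=F$ in $Q$ and $\mathcal RF$ satisfies \eqref{h2}.
\end{lem}

\begin{proof}
Given $F\in\Y$, let $U$ be furnished by Lemma~\ref{heat}. At each time, let $V$ be the operator of Lemma~\ref{wei}, with $V=Id$ if $\alpha=0$. Then
\[
\K U-U(\cdot,0)=VU+a_0+a_1\sigma_l+a_2\sigma_r,
\]
where $a_0=-U(\cdot,0)$, and $a_1,a_2$ are the values of $U-VU$ at $x=0$ and $x=L$. At both endpoints, $\rho=e^\Phi$. By Lemma~\ref{wei}, \eqref{h1} and the bound $\|\bar y_x(t)\|_2\le C$, we have
\[
\|\bar zU_x\|_\Y+\|\bar y_xVU\|_\Y+\|r^2e^\Phi\hat a\|_{L^2}\le C\sqrt\tau\,\|F\|_\Y .
\]
With $G$ and $W$ as in Lemma~\ref{borel}, it follows that $\Lop(U-W)=F+EF$, where
\[
EF=\bar zU_x+\bar y_xVU+(G-\Lop W),\qquad\|EF\|_\Y\le C\sqrt\tau\,\|F\|_\Y .
\]
Fix $\tau$ with $C\sqrt\tau\le1/2$, and let $\mathcal RF$ be the function $U-W$ associated to $(Id+E)^{-1}F$. Its boundary values are those of $U$.
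\end{proof}

\begin{proof}[Proof of Proposition~\ref{local}]
Now $\tau$ is fixed. Set $t_0=T-\tau/2$. For $F\in\Y$, put
\[
\tilde u=\mathcal RF-(\mathcal RF)(\cdot,0),\qquad q=-\frac d{dt}(\mathcal RF)(\cdot,0),\qquad h=\tilde u(\cdot,L).
\]
Then $\Lop\tilde u=F+q$, $\tilde u(\cdot,0)=0$ and $\|e^{3\Phi/4}\tilde u\|_{L^\infty(H^1)}\le C\|F\|_\Y$.

For $a\in\mathcal D$ and $t\ge t_0$, let $u'=\chi(t)e^{(t-t_0)\Delta}a$, where $\chi$ is smooth, $\chi(t_0)=1$ and $\chi=0$ for $t\ge T-\tau/4$. Thus $|u'|\le C\|a\|_\infty$ and $\|u'\|_{L^2(H^1)}+\|\Lop u'\|_{L^2(L^2)}\le C\|a\|_2$. With $u=u'+\tilde u$, define
\[
\mathcal N_a(F)=-\Lop u'-(\K u)\,u_x\ \mbox{ for }t>t_0,\qquad\mathcal N_a(F)=0\ \mbox{ for }t<t_0 .
\]
The weight $r^2\rho$ is bounded on the support of $u'$, and $r^2\rho\le Ce^{3\Phi/2}$ in $Q$. Expanding the product, we find
\begin{align*}
\|\mathcal N_a(F)\|_\Y&\le C\big(\|a\|_2+\|a\|_\infty\|a\|_2+\|a\|_2\|F\|_\Y+\|F\|_\Y^2\big),\\
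\|\mathcal N_a(F)-\mathcal N_a(F')\|_\Y&\le C\big(\|a\|_2+\|F\|_\Y+\|F'\|_\Y\big)\|F-F'\|_\Y .
\end{align*}
For small $\delta$, $\mathcal N_a$ is therefore a contraction of the ball of radius $2C\delta$ in $\Y$, uniformly in $a\in\mathcal D$. Its fixed point depends continuously on $a$, and the corresponding $u$ satisfies
\[
u_t-u_{xx}+\bar zu_x+\bar y_x\K u+(\K u)u_x=q\quad\mbox{for }t>t_0,
\]
with $u(\cdot,0)=0$, $u(\cdot,L)=h$, $u(t_0)=a+\tilde u(t_0)$ and $u(T)=0$. If $a\in H_0^1$, then $u\in X(t_0,T)$, and $\bar y+u$ is the required solution. We take $b_a=\tilde u(t_0)$. We obtain $q_a$ and $h_a$ by multiplying $q$ and $h$ by a fixed cut-off function, equal to $1$ in $[t_0,T]$ and to $0$ near $[0,T-\tau]$. Their properties follow from \eqref{h2}.
\end{proof}

\subsection{Global exact controllability}

We can now prove Theorem~\ref{thm1}. Let $t_0$, $\delta$ and $(b_a,q_a,h_a)$ be given by Proposition~\ref{local}. For $a\in\mathcal D$, set
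\[
f_a=\bar y(t_0)+b_a-\bar v_r(t_0)-h_a(t_0).
\]
There exists $M_1=M_1(T,L,M)$ that bounds $\|f_a\|_{H^1}$, $\|\bar y(t_0)+b_a\|_\infty$ and the size of the data $(y_0,\bar p+q_a,\bar v_l,\bar v_r+h_a)$, for all $a\in\mathcal D$. Let $M'$ be associated to $M_1$ by Proposition~\ref{app}. Set $M_2=M'+M_1$ and $\eps=\delta/(1+M_2)$, and let $q$ and $f\mapsto h_f$ be the corresponding approximate controls. The set
\[
\mathcal B=\{a\in C([0,L]):\ a(0)=a(L)=0,\ \|a\|_\infty\le M_2,\ \|a\|_2\le\eps\}
\]
is closed, convex and contained in $\mathcal D$. For $a\in\mathcal B$, let $y^a$ be the solution with data
\[
\big(y_0,\ \bar p+q_a+q,\ \bar v_l,\ \bar v_r+h_a+h_{f_a}\big),
\]
and define $\Theta(a)=y^a(t_0)-\bar y(t_0)-b_a$.

The function $\Theta(a)$ vanishes at both endpoints, and \eqref{appr} shows that it belongs to $\mathcal B$. All the $y^a$ coincide in $[0,T/4]$. Hence, by Proposition~\ref{wp}, $\Theta$ is continuous and its range is bounded in $H_0^1(0,L)$, thus relatively compact in $C([0,L])$. By Schauder's Theorem, $\Theta$ has a fixed point $a\in\mathcal B\cap H_0^1(0,L)$.

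For this $a$, we have $y^a(t_0)=\bar y(t_0)+b_a+a$. Since $q$ and $h_{f_a}$ vanish in $[t_0,T]$, Proposition~\ref{local} gives $y^a(T)=\bar y(T)$. The controls $q_a+q$ and $h_a+h_{f_a}$ have all the stated properties. This proves Theorem~\ref{thm1}.

\section{Controllability with fewer controls}\label{s4}

\subsection{A single boundary control}

In this section, we prove Theorem~\ref{thm2}. Constants may depend on $T,L,\alpha_0,m$ and $\|y_0\|_2$. The function $u=y-m$ solves
\[
u_t-u_{xx}+zu_x=0,\qquad z=m+\K u,\qquad u(\cdot,0)=0,\qquad u(\cdot,L)=h .
\]
After a time $T/4$ with $h=0$, the state is bounded in $H_0^1(0,L)$. We reset the clock at that time.

\medskip\noindent{\bf Step 1: Emptying the domain.}
Let $\eps>0$ and $\theta\le\min\{1,T/4\}$. For large $\Lambda$ and $N$, let $t_2=\Lambda/N+N^{-2}$, and take $h\in C_c^\infty(0,t_2)$ with $0\le h\le N$ and $\int h=\Lambda$. Write $u=W+B$, where $W$ and $B$ solve the above linear equation with drift $z$, $W$ has zero boundary values, and $B(0)=0$. Then $B\ge0$ and
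\[
z=h\sigma_r+m+\K W+\G B .
\]
By convexity, $\sigma_r\ge c_0x$, with $c_0=(\alpha_0\sinh(L/\alpha_0))^{-1}$. Hence
\begin{equation}\label{suc}
z\ge c_0h(t)\,x-A_0,\qquad A_0=|m|+\|u(0)\|_\infty .
\end{equation}
We have $|u(0,x)|\le C\sqrt x\le\eps+C_\eps x$. By \eqref{suc} and the maximum principle,
\[
|W|\le\eps+C_\eps\Big(xe^{-c_0\int_0^th}+A_0t\Big).
\]
We fix $\Lambda$ and $\theta$ so that $\|W(\theta)\|_\infty\le2\eps$ and $(A_0+1)\sqrt\theta\le c_*$.

Again by \eqref{suc}, a supersolution for $B$ in $(0,t_2)$ is
\[
N\exp\Big(\gamma(t)-\frac{c_0N}2(L^2-x^2)\Big),\qquad\gamma'=c_0N(1+A_0L)+c_0^2L^2N(N-h),\quad\gamma(0)=0 .
\]
Since $\gamma(t_2)\le C(1+\Lambda)$, we get $\int_0^L(L-x)B(t_2,x)\,dx\le C_\Lambda/N$. For $t\ge t_2$, \eqref{K1} gives $|z|\le A_0+\alpha_0^{-2}\int_0^L(L-x)B\,dx$. We now use the mirror image of Lemma~\ref{diss} and a continuity argument. For large $N$, they show that $|z|\le A_0+1$ in $(t_2,\theta)$ and $\|B(\theta)\|_\infty\le C_\Lambda/(N\theta)\le\eps$.

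Thus $\|u(\theta)\|_\infty\le3\eps$. After a further time $T/4$ with $h=0$, parabolic smoothing gives $\|u\|_{H_0^1}\le C\eps$.

\medskip\noindent{\bf Step 2: Local null controllability.}
A local result of this kind appears in \cite[Section 6.1]{Araruna}. To obtain smooth controls, we use a standard time iteration; see \cite{Marbach26}.

The heat equation in $(0,2L)$ is null controllable in any time $\tau\le T$, with an $L^2$ control supported in $(\tau/3,2\tau/3)\times(3L/2,2L)$ and cost at most $e^{C/\tau}$; see \cite{FI} or \cite[Section~2]{Araruna}. Apply this to data that are odd with respect to $x=L$, take the trace at $x=L$, and multiply by $e^{mx/2-m^2t/4}$. For each $u_0\in H_0^1(0,L)$, we get a control $h\in C_c^\infty(0,\tau)$ that drives the solution $u^0$ of $u_t-u_{xx}+mu_x=0$ to zero at time $\tau$, with
\[
\|h\|_{C^k}+\|u^0\|_{X(0,\tau)}\le C_ke^{C/\tau}\|u_0\|_{H^1}.
\]
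Let $u$ solve the nonlinear problem with the same control. The difference $u-u^0$ has zero initial and boundary data, drift $z$, and source $-(\K u)u^0_x$. Enlarging $C$ and using the maximum principle, we find
\[
\|u(\tau)\|_{H^1}\le\big(e^{C/\tau}\|u_0\|_{H^1}\big)^2\qquad\mbox{whenever }e^{C/\tau}\|u_0\|_{H^1}\le1 .
\]
We apply this on consecutive intervals of lengths $\tau_j=(2/3)^jT/12$, whose sum is $T/4$. Let $x_j$ be $e^{C/\tau_j}$ times the $H^1$ norm of the state at the beginning of the $j$-th interval. Then $x_{j+1}\le e^{C/\tau_{j+1}}x_j^2$ as long as $x_j\le1$. Since $\sum2^{-j}/\tau_j<\infty$, we have $x_j\le\exp(-2^j)$ for all $j$ if $\eps$ is small. Hence the state reaches zero at a time not larger than $T$. The concatenated control is smooth and vanishes to infinite order at that time. Extending it by zero, we complete the proof of Theorem~\ref{thm2}.

\subsection{Obstructions to uniform controllability}

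\begin{proof}[Proof of Theorem~\ref{thm3}]
(a) Suppose that there is a bounded sequence of null controls. By Proposition~\ref{wp}, the states are bounded in $L^2(0,T;H^1)\cap H^1(0,T;H^{-1})$. By compactness and \eqref{K2}, a subsequence converges to a solution $y$ of \eqref{sys} with $\alpha=0$, $p=0$ and $y(T)=0$. Such a solution need not exist, as shown in \cite{GI}. We include a short argument adapted to our class of solutions.

Take $y_0=-2\vartheta_0'/\vartheta_0$, with $\vartheta_0=\eps+\sin(\pi x/L)$. Let $\Psi_x=y$, $\Psi_t=y_x-y^2/2$ and $\vartheta=e^{-\Psi/2}$, normalized so that $\vartheta(0)=\vartheta_0$. Then $\vartheta$ is a positive solution to the heat equation, continuous in $[0,T]\times[0,L]$, and $\vartheta(T,\cdot)$ is constant. On the other hand, with $k(t)=\Gamma_\xi(t,L/2,0)$,
\[
\vartheta(t,L/2)=(e^{t\Delta}\vartheta_0)(L/2)+\int_0^tk(t-s)\big(\vartheta(s,0)+\vartheta(s,L)\big)\,ds .
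\]
By the method of images, $k$ and its derivatives behave like those of $c\,t^{-3/2}e^{-L^2/(16t)}$ as $t\to0$. Thus $k$ vanishes to infinite order at $0$, and we can fix $T$ such that $k''>0$ in $(0,T]$. Then
\[
0=\partial_x^4\vartheta(T,L/2)=\partial_t^2\vartheta(T,L/2)\ge(\pi/L)^4e^{-\pi^2T/L^2}-C\eps,
\]
which is false for small $\eps$.

(b) If $p^n$ is bounded, the states $y^n$ are bounded in $X(0,T)$, and \eqref{K1} gives $z^n=O(\alpha_n^{-2})$ uniformly. Multiply the equation by $\sin(2\pi x/L)$, which has zero mean, and integrate. We find that
\[
\int_0^Ly^n(T,x)\sin(2\pi x/L)\,dx\to\frac L2e^{-4\pi^2T/L^2}\ne0.\qedhere
\]
\end{proof}

\section{Additional comments and questions}\label{s5}

\subsection{The limit $\alpha\to0$}

Fix $y_0$ and the data of the target trajectory. The controls of Theorem~\ref{thm1} are relatively compact in $C^\infty([0,T])$. By the compactness argument used for Theorem~\ref{thm3}(a), any of their limit points as $\alpha\to0$ drives the Burgers equation exactly to the corresponding trajectory. In contrast, the controls of Theorem~\ref{thm2} cannot in general remain bounded as $\alpha\to0$.

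\subsection{One control for a fixed value of $\alpha$}

Theorem~\ref{thm3} shows that two controls are needed for bounds uniform in all $\alpha>0$. It does not decide whether, for a fixed $\alpha>0$, one boundary control can reach every trajectory. Nor does it decide whether $p$ alone can give null controllability when $\alpha$ stays bounded. For $\alpha=0$, the latter is known to be impossible with small controls \cite{Marbach18,NT}.

\subsection{Small controls}

The compact error in Proposition~\ref{local} is compensated by large controls, even when $y_0$ is close to $\bar y_0$. We do not know whether, for $\alpha>0$, every trajectory can be reached from nearby states with small controls. A proof by linearization would require a unique continuation property for the nonlocal adjoint system, which our argument avoids.

\end{document}
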